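\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm,amsmath,amssymb}

\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\sref}[1]{Sec.~\ref{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Heat and work fluctuations for linear systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A linear system of any size, whose thermal environment at temperature $T_R$ may have memory, is coupled to a white-noise bath at temperature $T_L$. The moment generating function of the heat $Q$ received from this bath during a time $\tau$ in the steady state is obtained, for every $\tau$, as one Fredholm determinant built from the mobility at the contact. It yields both factors of the large-$\tau$ form $\langle e^{-\lambda Q}\rangle\approx g(\lambda)e^{\tau\mu(\lambda)}$, the large deviation function, and an asymptotic form of the probability density that is uniform across the points where this function becomes linear. The steady-state fluctuation theorem is shown to hold if and only if $4\alpha\rho\,(\rho+|1-T_R/T_L|)\le1$, where $\alpha$ is the relative strength of the noise and $\rho$ is a temperature-independent number. One has $\rho\le1$ unless the reflection amplitude at the contact has a nonzero winding number, in which case the theorem fails at all temperatures. In particular, for the work done by a white random force, the theorem holds in all these systems when $\alpha\le1/8$, and the constant $1/8$ is optimal. The known threshold for a single oscillator is $1/3$.
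\end{abstract}

\maketitle

\section{Introduction}

The steady-state \emph{fluctuation theorem}~\cite{Evans,GC,Kurchan,LS} compares the probabilities that an amount of heat or work $Q$ flows in one direction or the other during a long time $\tau$. It is a symmetry of the large deviation function $h(q)$ in $P(Q)\sim e^{\tau h(Q/\tau)}$. When the energy is unbounded, rare initial and final states can destroy this symmetry~\cite{Farago,vanZon,Visco}. They appear as singularities of the prefactor in $\langle e^{-\lambda Q}\rangle\approx g(\lambda)e^{\tau\mu(\lambda)}$. The positions of these singularities are needed to find $h(q)$, and their orders are needed to find $P(Q)$.

For one particle this program has been completed. Farago~\cite{Farago} and Visco~\cite{Visco} solved the free particle. Sabhapandit~\cite{SS11,SS12} obtained $\mu(\lambda)$ and $g(\lambda)$ for a harmonic oscillator between two baths. For the work done by a random force, as measured on a cantilever in Ref.~\cite{Gomez}, he also found $h(q)$ and the uniform asymptotic form of the density. There the fluctuation theorem holds until the ratio $\alpha$ of the external to the thermal noise strength reaches $1/3$.

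Less is known for larger systems. Saito and Dhar~\cite{Saito} found $\mu(\lambda)$ for harmonic networks, and Kundu, Sabhapandit and Dhar~\cite{Kundu} expressed $g(\lambda)$ for a chain of $N$ particles through $2N\times2N$ matrices of frequency integrals. For finite networks with white-noise baths, Jak\v{s}i\'c, Pillet and Shirikyan~\cite{JPS} proved a large deviation principle in which the linear branches are located by matrix Riccati equations; see also Refs.~\cite{DHP,Buisson,Zamparo}, and Ref.~\cite{RTM24} for systems with delay. Rosinberg, Tarjus and Munakata~\cite{RTM16} noticed that $g(\lambda)$ has a singularity whenever reversing the friction of the measured bath makes the dynamics unstable. As they point out, their argument does not detect the singularities due to the initial state. To our knowledge, neither the asymptotic density nor a range of validity of the fluctuation theorem common to all networks has been obtained.

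Here we obtain both, for linear systems of any size and with memory. The starting point is an exact determinant formula, \eref{exact}, in which the internal coordinates do not appear. The main consequences are the prefactor \eqref{g}, the density \eqref{uniform}, the criterion \eqref{criterion} for the fluctuation theorem, and the optimal bound \eqref{eighth}.

The model and its generating function are given in \sref{model}. The distribution of the heat is found in \sref{distribution}, and the fluctuation theorem is examined in \sref{FT}. Section~\ref{work} treats the work done by a random force, and \sref{summary} is a summary. The longer derivations are collected in Appendices~\ref{appA}--\ref{appC}.

\section{Linear system coupled to two thermostats}
\label{model}

We measure energies in units of $k_BT_R$. A typical system of the kind we have in mind is the network
\begin{equation}
\bm m\ddot x=-\bm\Phi x-\int_{-\infty}^t\bm\gamma_R(t-t')\dot x(t')\,dt'+\eta_R+\bm\Lambda\,(\eta_L-\gamma_Lv),\qquad v=\bm\Lambda^T\dot x .
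\label{network}
\end{equation}
The friction kernel $\bm\gamma_R$ and the Gaussian noise $\eta_R$ obey the fluctuation-dissipation relation at temperature $T_R$. The matrix $\bm\Lambda$ picks out, with arbitrary weights, the $N_L$ velocities on which the bath $L$ acts. The components of $\eta_L$ are independent Gaussian white noises with correlator $2d_L\delta(t-t')$, where $d_L>0$. We write $\beta=\gamma_L/d_L=T_R/T_L$ and $\Delta\beta=1-\beta$. We study the steady-state fluctuations of
\begin{equation}
Q=\int_0^\tau\bigl[\eta_L(t)-\gamma_Lv(t)\bigr]\cdot v(t)\,dt .
\label{heat}
\end{equation}
The value $\gamma_L=0$ is allowed throughout. In that case $\beta=0$, and $Q$ is the work done by the external force $\eta_L$.

In the steady state,
\begin{equation}
v(t)=\int_{-\infty}^tG(t-t')\,\eta_L(t')\,dt'+\zeta(t),
\label{response}
\end{equation}
where $G$ is the real $N_L\times N_L$ response matrix, and $\zeta$ is a centered stationary Gaussian process independent of $\eta_L$. Let $M(\omega)=\int_0^\infty G(t)e^{-i\omega t}dt$ be the mobility. At $T_L=T_R$ the spectrum of $v$ equals $M+M^\dagger$, of which $\eta_L$ contributes $2\gamma_LMM^\dagger$. The spectrum of $\zeta$ is therefore
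\begin{equation}
K(\omega)=M+M^\dagger-2\gamma_LMM^\dagger\ge0 .
\label{K}
\end{equation}
From now on we use only Eqs.~\eqref{response} and \eqref{K}, so the system may also be infinite. We assume that $K\not\equiv0$, that $G$ is continuous for $t\ge0$ with $G(0)$ symmetric (it is an inverse mass matrix), and that
\begin{equation}
\int_0^\infty\bigl[\|G(t)\|+t\,\|G(t)\|^2\bigr]dt<\infty .
\label{assumption}
\end{equation}
This admits every stable finite network with white-noise baths, as well as long-time tails such as $G\sim t^{-3/2}$. The integral of $\eta_L\cdot v$ is of Stratonovich type, that is, it is the It\^o integral plus $d_L\tau\tr G(0)$.

It is convenient to define
\begin{equation}
K_m=\max_\omega\|K(\omega)\|,\qquad S(\omega)=\frac{K(\omega)}{K_m},\qquad\alpha=\frac{d_LK_m}{2},
\end{equation}
so that $0\le S\le1$. For a driven oscillator with friction $\gamma_R$ one has $K_m=2/\gamma_R$, and $\alpha$ is the parameter of Ref.~\cite{SS12}. We also set
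\begin{equation}
s=4\alpha\lambda(\Delta\beta-\lambda),\qquad\varphi(\omega)=1+sS(\omega),\qquad\lambda_\pm=\tfrac12\Bigl[\Delta\beta\pm\sqrt{\Delta\beta^2+1/\alpha}\Bigr].
\end{equation}
The matrix $\varphi$ is positive definite at all frequencies exactly when $s>-1$, that is, for $\lambda\in(\lambda_-,\lambda_+)$.

With a function $f(\omega)=f_\infty+\int\check f(t)e^{-i\omega t}dt$ we associate the Wiener-Hopf and Hankel operators on $L^2(0,\infty)$,
\begin{equation}
[W(f)u](t)=f_\infty u(t)+\int_0^\infty\check f(t-t')u(t')\,dt',\qquad[H(f)u](t)=\int_0^\infty\check f(t+t')u(t')\,dt' .
\end{equation}
Splitting a convolution at the origin gives the standard identities~\cite{BS}
\begin{align}
W(f_1f_2^\dagger)&=W(f_1)W(f_2)^\dagger+H(f_1)H(f_2)^\dagger,\label{idW}\\
H(f_1f_2)&=W(f_1)H(f_2)+H(f_1)W(\tilde f_2),\label{idH}
\end{align}
where $\tilde f(\omega)=f(-\omega)$. We call $f$ causal if $\check f$ vanishes for $t<0$, and we then also regard it as an analytic function of $p=i\omega$ in $\operatorname{Re}p>0$. The projection onto $L^2(0,\tau)$ is denoted by $\Pi_\tau$, and a subscript $\tau$ on any other operator denotes its compression to this space.

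The statistics of $Q$ are governed by the operator
\begin{equation}
D(\lambda)=W(\varphi)-(4\alpha\lambda)^2AA^\dagger,\qquad A=H(M)/K_m .
\label{D}
\end{equation}
By \eref{assumption}, $A$ is a Hilbert-Schmidt operator. We show in Appendix~\ref{appA} that, for every $\tau$,
\begin{equation}
Z(\lambda,\tau)=\bigl\langle e^{-\lambda Q}\bigr\rangle=\bigl[\det D_\tau(\lambda)\bigr]^{-1/2}.
\label{exact}
\end{equation}
All zeros of the determinant are real. The formula holds between the two zeros adjacent to $\lambda=0$, and $Z$ is infinite elsewhere on the real line.

For $s>-1$, let $\sigma_1^2(s)\ge\sigma_2^2(s)\ge\cdots$ be the eigenvalues of the trace-class operator $A^\dagger W(\varphi)^{-1}A$. Then $D(\lambda)$ is positive and invertible if and only if
\begin{equation}
\lambda_-<\lambda<\lambda_+\quad\text{and}\quad4\alpha|\lambda|\,\sigma_1(s)<1 .
\label{domain}
\end{equation}
Now $D(\lambda)$ is quadratic in $\lambda$, with $D(0)=1$ and a nonpositive coefficient of $\lambda^2$. Hence, for $\lambda$ and $\lambda'$ of the same sign with $|\lambda|>|\lambda'|$,
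\begin{equation}
\frac{D(\lambda)}{|\lambda|}\le\frac{D(\lambda')}{|\lambda'|}-\Bigl(\frac1{|\lambda'|}-\frac1{|\lambda|}\Bigr).
\label{monotone}
\end{equation}
It follows that \eref{domain} defines an interval $(a,b)$, with $\lambda_-\le a<0<b\le\lambda_+$. Inside it, $D_\tau(\lambda)>0$ for all $\tau$. Outside $[a,b]$, $D(\lambda)$ has a negative direction, and so does $D_\tau(\lambda)$ for large $\tau$. Thus the two zeros adjacent to the origin converge to $a$ and $b$.

The limit of large $\tau$ is taken in Appendix~\ref{appB}. We find that $Z(\lambda,\tau)e^{-\tau\mu(\lambda)}\to g(\lambda)$, locally uniformly in $(a,b)$, where
\begin{align}
\mu(\lambda)&=-\frac1{4\pi}\int_{-\infty}^\infty\ln\det\varphi(\omega)\,d\omega,\label{mu}\\
g(\lambda)&=E(s)^{-1/2}\prod_j\Bigl(1-\bigl[4\alpha\lambda\,\sigma_j(s)\bigr]^2\Bigr)^{-1/2},\qquad E(s)=\det\bigl[W(\varphi)W(\varphi^{-1})\bigr].\label{g}
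\end{align}
Equation~\eqref{mu} is the formula of Refs.~\cite{Kundu,Saito}. The function $\mu$ is analytic on $(\lambda_-,\lambda_+)$, with $\mu''>0$ and $\mu(\lambda)=\mu(\Delta\beta-\lambda)$.

If $b<\lambda_+$, a finite number $n=\dim\ker D(b)\ge1$ of the factors in \eref{g} diverge at $b$, and
\begin{equation}
g(\lambda)=\frac{g_b(\lambda)}{(b-\lambda)^{\nu}},\qquad\nu=\frac n2,
\label{singular}
\end{equation}
with $g_b$ analytic and positive near $b$ (see Appendix~\ref{appC}). The analogous statement holds at $a$ if $a>\lambda_-$.

For a single contact ($N_L=1$) with $G(t)=\sum_{j}c_je^{-x_jt}$, a finite sum, these formulas become algebraic. Write $\varphi=|\varphi_+|^2$, with $\varphi_+(p)=\prod_j(p+y_j)/(p+x_j)$ and $\operatorname{Re}y_j>0$. Then $\mu=\frac12\sum_j(x_j-y_j)$ and
\begin{equation}
\frac1{g(\lambda)^2}=\det\bigl[1-4\lambda^2d_L^2\,\bm C^2\bigr]\prod_{j,l}\frac{(x_j+y_l)^2}{(x_j+x_l)(y_j+y_l)},\qquad\bm C_{jl}=\frac{c_j}{\varphi_+(x_j)\,(x_j+x_l)} .
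\label{algebraic}
\end{equation}
We derive this in Appendix~\ref{appB}, where we also check that it reproduces the prefactor of Ref.~\cite{SS12}.

\section{Probability distribution of the heat}
\label{distribution}

\subsection{The large deviation function}

Let $q_a=-\mu'(a)$ and $q_b=-\mu'(b)$, understood as one-sided limits, so that $-\infty\le q_b<q_a\le\infty$. The large deviation function is
\begin{equation}
h(q)=\inf_{a<\lambda<b}\bigl[\mu(\lambda)+\lambda q\bigr]=\mu(\lambda^*)+\lambda^*q .
\label{h}
\end{equation}
Here $\lambda^*$ solves $\mu'(\lambda^*)=-q$ for $q_b<q<q_a$. It equals $b$ for $q\le q_b$ and $a$ for $q\ge q_a$, where $h$ is therefore linear.

The upper bound on probabilities is Chernoff's inequality, and the lower bound in $(q_b,q_a)$ is the G\"artner-Ellis bound~\cite{DZ}. For $q\le q_b$ we isolate an extreme eigenvalue, as in Refs.~\cite{Bryc,BGR}. By \eref{chisq} below, $Q=Q'-\xi^2/(2b_1)$, where $b_1\to b$ is the first positive zero of $\det D_\tau$, and $\xi$ is a standard normal variable independent of $Q'$. The variable $Q'$ has the same function $\mu$ on $(a,b)$. For $q'\in(q_b,q_a)$, the event that $Q'/\tau$ is near $q'$ and $\xi^2/(2b_1\tau)$ is near $q'-q$ thus has probability at least $\exp\{\tau[h(q')-b(q'-q)-o(1)]\}$. Letting $q'\downarrow q_b$ gives \eref{h}. The case $q\ge q_a$ is the same.

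\subsection{Finite time corrections}

We now give the density itself. The derivations are in Appendix~\ref{appC}, and the sign $\approx$ means that the ratio of the two sides tends to one as $\tau\to\infty$. We write $\Sigma=\sqrt{\tau\mu''(\lambda^*)}$. Uniformly on compact subsets of $(q_b,q_a)$,
\begin{equation}
P(Q=q\tau)\approx\frac{g(\lambda^*)}{\sqrt{2\pi}\,\Sigma}\,e^{\tau h(q)} .
\label{saddle}
\end{equation}
We discuss the rest of the line on the side of $q_b$. The formulas on the side of $q_a$ follow on replacing $Q$ by $-Q$.

\subsubsection{Case: $b=\lambda_+$}

If $\int_0^\infty t\|G\|dt<\infty$, as in any finite network with white-noise baths, then $S$ is Lipschitz continuous. Its largest eigenvalue reaches $1$, so $\int\tr[S(1+sS)^{-1}]d\omega$ diverges as $s\downarrow-1$. Hence $q_b=-\infty$, and \eref{saddle} covers this whole side. For slower decay of $G$ it can happen that $b=\lambda_+$ and $q_b$ is finite. In that exceptional situation we obtain only \eref{h} for $q\le q_b$.

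\subsubsection{Case: $b<\lambda_+$}

Here $q_b$ is finite, and the right side of \eref{saddle} diverges at $q_b$. Define
\begin{equation}
z=\begin{cases}\Sigma\,(b-\lambda^*)&\text{for }q\ge q_b,\\ \tau(q-q_b)/\Sigma&\text{for }q\le q_b,\end{cases}
\end{equation}
together with $z_+=\max(z,0)$ and $z_-=\min(z,0)$. Then, uniformly on compact subsets of $(-\infty,q_a)$,
\begin{equation}
P(Q=q\tau)\approx g_b(\lambda^*)\,\Sigma^{\nu-1}\,\Psi_\nu(z)\,e^{\tau h(q)},\qquad
\Psi_\nu(z)=\int_0^\infty\frac{u^{\nu-1}\,e^{-z_+u-(u+z_-)^2/2}}{\sqrt{2\pi}\,\Gamma(\nu)}\,du .
\label{uniform}
\end{equation}
For $z\to\infty$ we have $\Psi_\nu\approx z^{-\nu}/\sqrt{2\pi}$, which returns \eref{saddle}. For $z\to-\infty$ we have $\Psi_\nu\approx|z|^{\nu-1}/\Gamma(\nu)$, so that on the linear branch
\begin{equation}
P(Q=q\tau)\approx\frac{g_b(b)}{\Gamma(\nu)}\bigl[\tau(q_b-q)\bigr]^{\nu-1}e^{\tau h(q)},\qquad q<q_b .
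\label{tail}
\end{equation}
Up to a Gaussian factor, $\Psi_\nu$ is the parabolic cylinder function that describes a saddle point near an algebraic singularity~\cite{Bleistein}. For $n=2$ it equals $\frac12e^{z_+^2/2}\erfc(z/\sqrt2)$, and we recover to leading order the error-function form of Ref.~\cite{SS12}. Square-root singularities were treated for a particular model in Ref.~\cite{Pal}.

\section{Validity of the fluctuation theorem}
\label{FT}

\subsection{The criterion}

Let $\Delta\beta\ne0$. By the fluctuation theorem we mean the relation
\begin{equation}
h(q)-h(-q)=\Delta\beta\,q\quad\text{for all real }q .
\label{ft}
\end{equation}
The asymptotic slopes of $h$ are $a$ and $b$. By \eref{h} and the symmetry of $\mu$, \eref{ft} is therefore equivalent to $a+b=\Delta\beta$. Since $\lambda_-+\lambda_+=\Delta\beta$, this requires either that $(a,b)=(\lambda_-,\lambda_+)$, or that both $a$ and $b$ lie inside $(\lambda_-,\lambda_+)$ and give the same $s$. In the second case \eref{domain} implies $|a|=|b|$, and so $\Delta\beta=0$. Thus the theorem holds exactly when \eref{domain} is satisfied on all of $(\lambda_-,\lambda_+)$.

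Now $\sigma_1(s)$ is the smallest constant with $AA^\dagger\le\sigma_1^2\,W(1+sS)$. As $s\downarrow-1$ it increases to the smallest constant $\rho\in(0,\infty]$ such that
\begin{equation}
AA^\dagger\le\rho^2\,W(1-S).
\label{rho}
\end{equation}
This number depends on the mechanical and frictional parameters, but not on the temperatures. The condition becomes $4\alpha\rho\max|\lambda_\pm|\le1$. Since $\max|\lambda_\pm|$ is the positive root of $4\alpha x(x-|\Delta\beta|)=1$, we conclude that \emph{the fluctuation theorem holds if and only if}
\begin{equation}
4\alpha\rho\,\bigl(\rho+|\Delta\beta|\bigr)\le1 .
\label{criterion}
\end{equation}

\subsection{The winding number}

To bound $\rho$ we use the reflection amplitude $r=1-2\gamma_LM$ seen from the bath $L$. By \eref{K},
\begin{equation}
rr^\dagger=1-\mathcal T_mS,\qquad\mathcal T_m=2\gamma_LK_m=4\alpha\beta\le1,
\end{equation}
so $\mathcal T_m$ is the peak transmission between the baths. At $\lambda=-\beta$ we have $s=-\mathcal T_m$ and $4\alpha\beta A=-H(r)$. Equation~\eqref{idW} then gives
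\begin{equation}
D(-\beta)=W(rr^\dagger)-H(r)H(r)^\dagger=W(r)W(r)^\dagger\ge0 .
\label{square}
\end{equation}
If $\mathcal T_m<1$, then $\det r(\omega)$ traces a closed curve that avoids the origin. Its winding number $n_w\ge0$, counted clockwise, is the number of zeros of $\det r$ in $\operatorname{Re}p>0$. For \eref{network}, these zeros are the unstable modes of the dynamics with $\gamma_L$ replaced by $-\gamma_L$.

\subsubsection{Case: $\mathcal T_m<1$ and $n_w\ge1$}

The operator $W(r)$ is injective, since $r$ is causal and invertible on the real axis. By the Gohberg-Krein index theorem~\cite{GK,BS}, it is a Fredholm operator of index $-n_w$. Hence $\dim\ker D(-\beta)=n_w$. By Eqs.~\eqref{monotone} and \eqref{square}, $a=-\beta>\lambda_-$, and the fluctuation theorem fails for all $T_L\ne T_R$.

The presence of a singularity at this point is the observation of Ref.~\cite{RTM16}. We see in addition that its order is $n_w/2$. The winding number can therefore be read from the tail of the density: by \eref{tail},
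\begin{equation}
P(Q)\approx\text{const}\times(Q-\tau q_a)^{n_w/2-1}\,e^{\tau\mu(-\beta)-\beta Q},\qquad Q/\tau>q_a .
\end{equation}
For example, take a pinned chain of $N$ particles with a white-noise bath at each end. At $\gamma_R=0$, reversing $\gamma_L$ makes all $2N$ modes unstable. By continuity $n_w=2N$ for small $\gamma_R$, and the power above is $N-1$.

\subsubsection{Case: $\mathcal T_m=1$ or $n_w=0$}

In this case
\begin{equation}
\rho\le1 .
\label{rhobound}
\end{equation}
For $\mathcal T_m=1$ this is \eref{square}, which then reads $W(1-S)-AA^\dagger\ge0$. For $n_w=0$, the function $r^{-1}$ is bounded and causal. From $K=rM^\dagger+M$ we get
\begin{equation}
M^\dagger/K_m=-r^{-1}(1-S)+r^{-1}(1-M/K_m).
\label{split}
\end{equation}
Let $u$ vanish for $t<0$, with Fourier transform $\hat u$. Up to a reflection of time, $A^\dagger u$ is the negative-time part of the function whose transform is $M^\dagger\hat u/K_m$. The last term of \eref{split} is causal and does not contribute to this part. Therefore
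\begin{equation}
\|A^\dagger u\|^2\le\int\frac{d\omega}{2\pi}\,\hat u^\dagger\,\frac{(1-S)^2}{1-\mathcal T_mS}\,\hat u\le\int\frac{d\omega}{2\pi}\,\hat u^\dagger(1-S)\,\hat u=\bigl(u,W(1-S)u\bigr),
\end{equation}
which proves \eref{rhobound}.

By \eref{criterion}, the fluctuation theorem then holds whenever $4\alpha(1+|\Delta\beta|)\le1$. For $T_L<T_R$ this is the inequality $\mathcal T_m\le1$, which is always true. So, \emph{for the heat exchanged with the colder bath, the fluctuation theorem fails if and only if $\mathcal T_m<1$ and $n_w\ge1$}. For $T_L>T_R$, the sufficient condition in the present case reads
\begin{equation}
\mathcal T_m\,(2T_L/T_R-1)\le1 .
\label{hot}
\end{equation}

\section{Linear systems driven by an external random force}
\label{work}

For the work we have $\gamma_L=0$, so that $r=1$, $n_w=0$ and $\Delta\beta=1$. By Eqs.~\eqref{criterion} and \eqref{rhobound}, the fluctuation theorem holds if and only if $\alpha\le\alpha_c$, where
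\begin{equation}
\alpha_c=\frac1{4\rho(1+\rho)}\ge\frac18 .
\label{eighth}
\end{equation}
We now evaluate $\rho$ for a single contact, and show that the bound cannot be improved.

\subsection{The threshold for a single contact}

Let $N_L=1$, so that $A=A^\dagger$. Suppose that $1-S=|F|^2$, where $F$ is causal with a real kernel, and $W(F)$ has dense range ($F$ is an outer function). For rational $S$, this $F$ is the factor with no zeros or poles in $\operatorname{Re}p>0$. Keeping $\gamma_L$ general for the moment, we apply \eref{idH} to $1-S=F\bar F$ and to $K=\bar rM+\bar M$, and obtain
\begin{equation}
H(F)W(F)=-H(S)=-W(r)^\dagger A .
\end{equation}
Since $(u,W(1-S)u)=\|W(F)u\|^2$ and $|r|\le1$, \eref{rho} gives
\begin{equation}
\rho\ge\|H(F)\|,\qquad\text{with equality for }\gamma_L=0 .
\label{hankel}
\end{equation}

As an application, let $1-F=(e_1p+e_0)/(p^2+xp+1)$. Then $H(1-F)$ has rank at most two, and partial fractions show that its eigenvalues have sum $e_0/2$ and product $-(e_0^2-xe_0e_1+e_1^2)/(4x^2)$. For the harmonic oscillator, $e_0=0$ and $e_1=x$. This gives $\rho=1/2$ and $\alpha_c=1/3$, as in Refs.~\cite{SS11,SS12}.

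Next take a free particle of mass $m$ in a Maxwell fluid, with $\gamma_R(t)=(\gamma/t_0)e^{-t/t_0}$. In suitable time units, $M\propto(p+x)/(p^2+xp+1)$ with $x^2=m/(\gamma t_0)$, and $K\propto[\omega^4+(x^2-2)\omega^2+1]^{-1}$. The numerator of $F$ is $p^2+1-x^2/2$ for $x^2\le2$, and $p^2+p\sqrt{x^2-2}$ for $x^2\ge2$. Hence
\begin{equation}
\rho=\begin{cases}\frac18\Bigl[x^2+\sqrt{x^4-4x^2+16}\Bigr]&\text{for }x^2\le2,\\[2mm]
\frac14\Bigl[1+\sqrt{1+2\bigl(1-\sqrt{1-2/x^2}\bigr)^2}\Bigr]&\text{for }x^2\ge2 .\end{cases}
\end{equation}
The threshold lies below $1/3$ for every memory time $t_0>0$. Its minimum is $2/(4+3\sqrt3)\simeq0.217$, at $x^2=2$.

\subsection{Optimality of the bound}

Consider the spectrum $S(\omega)=1/(1+\omega^{2l})$ of a Butterworth filter~\cite{Butterworth}. Let $B_l(p)$ be the monic polynomial with $|B_l(i\omega)|^2=1+\omega^{2l}$ whose roots lie on the left half of the unit circle. Then $F=p^l/B_l(p)$.

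For $l=2N-1$, this is the spectrum of an unpinned chain of $N$ masses, forced at the first mass and coupled at the last one to a white-noise bath with $\gamma_R=1$. The construction is the classical synthesis of a ladder network. The impedance of the undamped chain at its last mass is
\begin{equation}
m_Np+\cfrac1{p/k_{N-1}+\cfrac1{m_{N-1}p+\cdots}}\,,
\end{equation}
ending with $m_1p$. If a real polynomial of degree $2N-1$ has all its roots in $\operatorname{Re}p<0$, the ratio of its odd part to its even part has such an expansion with positive coefficients~\cite{Wall}. Applied to $B_l$, this fixes the masses $m_j$ and the springs $k_j$. The characteristic polynomial of the damped chain is then proportional to $pB_l(p)$. As the dynamical matrix is tridiagonal, the end-to-end mobility is proportional to $1/B_l(p)$, and $K\propto|B_l(i\omega)|^{-2}$ as required.

We test $H(F)$ on the unit vector $u(t)=\sqrt{2x}\,e^{-xt}$ with $x>0$, for which $W(F)^\dagger u=[x^l/B_l(x)]\,u$. By \eref{idW} and the inequality $B_l(x)^2\ge(1+x^2)^l$,
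\begin{equation}
\|H(F)\|^2\ge\frac1\pi\int_{-\infty}^\infty\frac{x\,d\omega}{x^2+\omega^2}\,\frac{\omega^{2l}}{1+\omega^{2l}}-\Bigl(\frac{x^2}{1+x^2}\Bigr)^l .
\end{equation}
The right side tends to $(2/\pi)\arctan x$ as $l\to\infty$, and $x$ is arbitrary. Therefore $\rho\to1$ and $\alpha_c\to1/8$. \emph{For every $\alpha>1/8$ there is a finite harmonic chain in which the fluctuation theorem for the work fails.}

The condition \eqref{hot} is optimal in the same sense. Given $\gamma_L>0$ and $0<\mathcal T_m<1$, take $r=\delta^lB_l(p/\delta)/B_l(p)$ with $\delta=(1-\mathcal T_m)^{1/(2l)}$. The mobility $M=(1-r)/(2\gamma_L)$ satisfies the assumptions of \sref{model}, with $n_w=0$ and the same $S$. By \eref{hankel}, we again have $\rho\to1$.

\section{Summary}
\label{summary}

We have expressed the finite-time generating function of the heat or work in a linear system as the determinant of a Wiener-Hopf operator minus a Hankel term. The first part gives $\mu(\lambda)$ and respects the fluctuation symmetry. The second part produces the singularities of $g(\lambda)$ inside $(\lambda_-,\lambda_+)$. This has allowed us to extend the prefactor, the large deviation function and the uniform asymptotic density from one oscillator to systems of any size, with memory. The validity of the fluctuation theorem is decided by a single number $\rho$, which cannot exceed one unless the reflection amplitude winds around the origin. For the work, the threshold $1/3$ of the oscillator is replaced by $1/[4\rho(1+\rho)]$, whose infimum over all systems is $1/8$. The derivation uses that the noise of the measured bath is white, and we have not treated a colored $\eta_L$.

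\appendix

\section{The generating function at finite times}
\label{appA}

On $(0,\tau)$ write $\eta_L=c\,\xi$, where $c^2=2d_L$ and $\xi$ is a unit white noise. Let $V=W_\tau(M)$ and $Y=[H(M)H(M)^\dagger]_\tau$. The part of \eref{response} due to $\zeta$ and to the noise at negative times is independent of $\xi$, and has the trace-class covariance $C=W_\tau(K)+c^2Y$. We may therefore write $v=cV\xi+C^{1/2}\xi'$, with a second, independent, unit white noise $\xi'$. Define
\begin{equation}
R=1-2\gamma_LV,\qquad J=V+V^\dagger-2\gamma_LV^\dagger V,\qquad J'=V+V^\dagger-2\gamma_LVV^\dagger .
\end{equation}
These operators satisfy
\begin{equation}
RJ=J'R,\qquad RR^\dagger=1-2\gamma_LJ',\qquad J'=W_\tau(K)+2\gamma_LY .
\label{RJ}
\end{equation}
The first two relations follow by multiplying out. The third follows from Eqs.~\eqref{K} and \eqref{idW}, because $\Pi_\tau W(M)=V\Pi_\tau$ by causality. Since $V$ is a Volterra operator, $R$ is invertible.

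Inserting $v$ into \eref{heat} shows that $Q-\langle Q\rangle$ is one half of the double Wiener integral, with respect to $(\xi,\xi')$, of the Hilbert-Schmidt operator
\begin{equation}
\mathcal Q=\begin{pmatrix}c^2J&cR^\dagger C^{1/2}\\ c\,C^{1/2}R&-2\gamma_LC\end{pmatrix}.
\end{equation}
In terms of its eigenvalues $\kappa_j$ and independent standard normal variables $\xi_j$, we thus have~\cite{Janson}
\begin{equation}
Q=\langle Q\rangle+\frac12\sum_j\kappa_j(\xi_j^2-1),\qquad Z^{-2}=e^{2\lambda\langle Q\rangle}\prod_j(1+\lambda\kappa_j)e^{-\lambda\kappa_j}.
\label{chisq}
\end{equation}
The second formula holds when all $1+\lambda\kappa_j>0$, and $Z=\infty$ otherwise.

The operator $V+V^\dagger$ is positive with a continuous kernel, so its trace is $\tau\tr G(0)$. The diagonal blocks of $\mathcal Q$ are therefore of trace class, and their traces add up to
\begin{equation}
c^2\tau\tr G(0)-2\gamma_L\tr\bigl(c^2V^\dagger V+C\bigr)=2\langle Q\rangle .
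\end{equation}
Thus the exponentials in \eref{chisq} cancel when $\mathcal Q$ is approximated by finite matrices that respect the blocks. The Schur formula for these matrices gives, in the limit and for small $\lambda$,
\begin{equation}
Z^{-2}=\det(1+\lambda c^2J)\,\det\Bigl(1-\bigl[2\gamma_L\lambda+\lambda^2c^2R(1+\lambda c^2J)^{-1}R^\dagger\bigr]C\Bigr).
\end{equation}
By \eref{RJ}, $J$ may be replaced by $J'$ in the first determinant, and the square bracket equals $\lambda(2\gamma_L+\lambda c^2)(1+\lambda c^2J')^{-1}$. Multiplying the determinants, we get
\begin{align}
Z^{-2}&=\det\bigl[1+\lambda c^2J'-\lambda(2\gamma_L+\lambda c^2)C\bigr]\notag\\
&=\det\bigl[1+c^2\lambda(\Delta\beta-\lambda)W_\tau(K)-\lambda^2c^4Y\bigr].
\end{align}
As $c^2K_m=4\alpha$, this is $\det D_\tau(\lambda)$. Both it and the product in \eref{chisq} are entire functions of $\lambda$, so they agree everywhere. This proves \eref{exact}, and shows that the zeros of $\det D_\tau$, with their multiplicities, are the numbers $-1/\kappa_j$.

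\section{The limit of large times}
\label{appB}

Let $\mathcal K$ be the space of kernels with finite norm $\|\check f\|_1+\|(1+|t|)^{1/2}\check f\|_2$. By Young's inequality it is an algebra under convolution. If $f$ has its kernel in $\mathcal K$ and is invertible on the extended real line, then $f^{-1}$ also has its kernel in $\mathcal K$. This follows from Wiener's lemma, together with the fact that $\int|t|\,\|\check f\|^2dt$ is proportional to $\iint\|f(\omega)-f(\omega')\|^2(\omega-\omega')^{-2}d\omega\,d\omega'$ (see Ref.~\cite{BS}). Hence, for $s>-1$, the functions $\varphi$, $\varphi^{-1}$ and $\chi=\varphi^{-1}S$ have kernels in $\mathcal K$, and their Hankel operators are Hilbert-Schmidt.

We factorize
\begin{equation}
\det D_\tau(\lambda)=\Theta_\tau(\lambda)\det W_\tau(\varphi),\qquad\Theta_\tau=\det\bigl[1-(4\alpha\lambda)^2A^\dagger\Pi_\tau W_\tau(\varphi)^{-1}\Pi_\tau A\bigr].
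\end{equation}
For complex $\lambda$ with $\operatorname{Re}s>-1$, the real part of $W_\tau(\varphi)$ is at least $\min(1,1+\operatorname{Re}s)$. The inverses are thus bounded uniformly in $\tau$, and converge strongly to $W(\varphi)^{-1}$. Since $A$ is Hilbert-Schmidt, the operator in $\Theta_\tau$ converges in trace norm. By Vitali's theorem, locally uniformly in this complex region,
\begin{equation}
\Theta_\tau(\lambda)\to\Theta(\lambda)=\det\bigl[1-(4\alpha\lambda)^2A^\dagger W(\varphi)^{-1}A\bigr]=\det\bigl[W(\varphi)^{-1}D(\lambda)\bigr].
\label{Theta}
\end{equation}

The other factor obeys the theorem of Kac, Akhiezer and Widom~\cite{Kac,Akhiezer,Widom},
\begin{equation}
e^{2\tau\mu}\det W_\tau(\varphi)\to E(s).
\label{KAW}
\end{equation}
We need it locally uniformly in real $s>-1$ under our assumptions, so we recall a short proof along the lines of Ref.~\cite{Widom}. We have $\partial_s\ln\det W_\tau(\varphi)=\tr[W_\tau(\varphi)^{-1}W_\tau(\varphi\chi)]$. Split the intermediate time in the convolution $\varphi\chi$ into $(0,\tau)$, $(-\infty,0)$ and $(\tau,\infty)$. The first range contributes $\tr W_\tau(\chi)=-2\tau\,\partial_s\mu$. The second contributes $\tr\{W_\tau(\varphi)^{-1}[H(\varphi)H(\chi)^\dagger]_\tau\}$. After the reflection $t\to\tau-t$, the third contributes the same expression with $\tilde\varphi$ and $\tilde\chi$. The last two terms are bounded uniformly in $\tau$ on compact sets of $s$, and their sum tends to
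\begin{equation}
\tr\bigl[W(\varphi)^{-1}H(\varphi)H(\chi)^\dagger\bigr]+\tr\bigl[W(\tilde\varphi)^{-1}H(\tilde\varphi)H(\tilde\chi)^\dagger\bigr].
\label{traces}
\end{equation}
On the other hand, differentiating the definition of $E$ and using \eref{idW} gives
\begin{equation}
\partial_s\ln E=\tr\bigl[W(\varphi)^{-1}H(\varphi)H(\chi)^\dagger-H(\chi)H(\varphi^{-1})^\dagger W(\varphi^{-1})^{-1}\bigr].
\end{equation}
Equation~\eqref{idH}, applied to $\varphi^{-1}\varphi=1$, yields $-H(\varphi^{-1})^\dagger W(\varphi^{-1})^{-1}=W(\tilde\varphi)^{-1}H(\varphi)^\dagger$. Moreover $H(f)^\dagger=H(\tilde f)$ for Hermitian $f$. So $\partial_s\ln E$ equals \eref{traces}, and integration from $s=0$ proves \eref{KAW}. Equations~\eqref{Theta} and \eqref{KAW} together give \eref{g}.

\subsection{The $N_L=1$ case}

Let $\ell(t)$ be the kernel of $\ln\varphi$, and let $\varphi_+(p)=\exp\int_0^\infty\ell(t)e^{-pt}dt$. Then $W(\varphi)=W(\varphi_+)^\dagger W(\varphi_+)$ and $H(\varphi)=W(\varphi_+)^\dagger H(\varphi_+)$. The kernel of $\chi$ is $\partial_s\ell$, and that of $-\partial_p\varphi_+/\varphi_+$ is $t\,\ell(t)$ for $t>0$. Each trace in \eref{traces} is therefore
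\begin{equation}
\tr\bigl[W(1/\varphi_+)H(\varphi_+)H(\chi)\bigr]=\int_0^\infty t\,\ell\,\partial_s\ell\,dt,
\end{equation}
and we get the Kac-Akhiezer form $\ln E=\int_0^\infty t\,\ell(t)^2dt$.

If $G$ is a finite sum of exponentials, then $\ell(t)=\sum_j(e^{-x_jt}-e^{-y_jt})/t$, and this integral gives the product in \eref{algebraic}. The $\sigma_j$ are the singular values of $W(1/\varphi_+)^\dagger A$. This is the real Hankel operator with kernel $\sum_jc_je^{-x_jt}/[K_m\varphi_+(x_j)]$, whose nonzero eigenvalues are those of $\bm C/K_m$. This gives the determinant in \eref{algebraic}.

For an oscillator of unit mass, with spring constant $k$ and $\gamma=\gamma_L+\gamma_R$, we have
\begin{equation}
M=\frac p{p^2+\gamma p+k},\qquad\varphi_+=\frac{p^2+\gamma\eta p+k}{p^2+\gamma p+k},\qquad\eta=\sqrt{1+s}.
\end{equation}
Then $\varphi_+(x_j)=(1+\eta)/2$, the eigenvalues of $\bm C$ are $\pm1/[\gamma(1+\eta)]$, and $E=(1+\eta)^4/(4\eta)^2$. Hence $g=4\eta/[(1+\eta)^2-(2\lambda d_L/\gamma)^2]$, which is the result of Ref.~\cite{SS12}. Its singularities are poles because $\sigma_1=\sigma_2$. For $k=0$ there is only one $\sigma_j$, and we get the square root of this expression, as in Ref.~\cite{Visco}.

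\section{Uniform asymptotics of the density}
\label{appC}

\subsection{The zeros near $b$}

Let $b<\lambda_+$, and let $\Pi$ be the projection onto $\ker D(b)$, of rank $n$. Near $b$ the operator $D(\lambda)+\Pi$ is invertible, and $\Theta(\lambda)$ is a nonvanishing analytic function times
\begin{equation}
\det\nolimits_{\ker D(b)}\bigl[1-\Pi(D+\Pi)^{-1}\Pi\bigr]=\det\nolimits_{\ker D(b)}\bigl[(\lambda-b)\,\Pi D'(b)\Pi+O\bigl((\lambda-b)^2\bigr)\bigr].
\end{equation}
By \eref{monotone}, $\Pi D'(b)\Pi$ is negative definite. So $\Theta$ has a zero of order $n$ at $b$, which proves \eref{singular}. By Hurwitz's theorem, for large $\tau$ the function $\det D_\tau$ has exactly $n$ zeros $b_1,\dots,b_n$ in a small fixed disk about $b$. We now show that
\begin{equation}
b\le b_j\le b+\epsilon_\tau,\qquad\epsilon_\tau=o(1/\tau).
\label{zeros}
\end{equation}

First we check that every $\psi\in\ker D(b)$ belongs to $\mathcal K$. Extend $\psi$ by zero to $t<0$. The function with transform $\varphi\hat\psi$ equals $(4\alpha b)^2AA^\dagger\psi$ for $t>0$, and $[H(\tilde\varphi)\psi](-t)$ for $t<0$. Applying $\varphi^{-1}$ gives an equation $\psi=L\psi$. Split the kernels of $H(\tilde\varphi)$ and of the left factor $A$ into their parts before and after a large time, and write $L=L_0+L_1$ accordingly. A Hankel operator with a compactly supported kernel produces compactly supported functions, so $L_0$ maps $L^2$ into $\mathcal K$. The norm of a Hankel operator, on $L^2$ or on $\mathcal K$, is at most the $\mathcal K$-norm of its kernel, so we can arrange that $\|L_1\|<1$ on both spaces. Hence $\psi=(1-L_1)^{-1}L_0\psi\in\mathcal K$.

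It follows that $\psi'=(1-\Pi_\tau)\psi$ satisfies $\|\psi'\|^2=o(1/\tau)$. Since $D(b)\psi=0$,
\begin{equation}
\bigl(\Pi_\tau\psi,D(b)\Pi_\tau\psi\bigr)=\bigl(\psi',D(b)\psi'\bigr)=o(1/\tau)\,\|\psi\|^2 .
\end{equation}
By \eref{monotone}, there is then an $\epsilon_\tau=o(1/\tau)$ such that $D_\tau(b+\epsilon_\tau)$ is negative definite on the $n$-dimensional space $\Pi_\tau\ker D(b)$. As $D_\tau(\lambda)>0$ for $0\le\lambda<b$, at least $n$ of its eigenvalues pass through zero in $[b,b+\epsilon_\tau]$. This proves \eref{zeros}.

\subsection{A local limit estimate}

Let $Q'$ be a $\tau$-dependent variable of the form \eqref{chisq}. Suppose that its generating function is $Z_1(\lambda)=[g_1(\lambda)+o(1)]e^{\tau\mu(\lambda)}$, uniformly on a compact interval $I\subset(\lambda_-,\lambda_+)$, with $g_1$ continuous and positive. We claim that its density satisfies
\begin{equation}
P_1(Q')=\frac{g_1(\theta)}{\Sigma}\,e^{\tau\mu(\theta)+\theta Q'}\Bigl[\frac{e^{-y^2/2}}{\sqrt{2\pi}}+o(1)\,e^{-|y|}\Bigr],\qquad y=\frac{Q'+\tau\mu'(\theta)}{\Sigma},
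\label{local}
\end{equation}
with $\Sigma^2=\tau\mu''(\theta)$. The estimate is uniform in $y\in\mathbb R$, and in $\theta$ on compact subsets of the interior of $I$.

It suffices to prove this along an arbitrary sequence $\theta=\theta_\tau$ in such a subset. With the weight $e^{-\theta Q'}/Z_1(\theta)$, the mean of $e^{-wy}$ is
\begin{equation}
f_\tau(w)=e^{-w\tau\mu'(\theta)/\Sigma}\,Z_1(\theta+w/\Sigma)/Z_1(\theta).
\end{equation}
This tends to $e^{w^2/2}$ for real $w$, and hence for complex $w$ by Vitali's theorem. For $w=\pm1$ and real $u$, \eref{chisq} gives
\begin{equation}
\frac{|f_\tau(w+iu)|}{f_\tau(w)}=\prod_j(1+u^2\delta_j^2)^{-1/4},\qquad\delta_j=\frac{\kappa_j/\Sigma}{1+(\theta+w/\Sigma)\kappa_j}.
\end{equation}
No point $-1/\kappa_j$ lies in $I$, so $\max_j|\delta_j|=O(1/\Sigma)$. Also $\sum_j\delta_j^2=2(\ln f_\tau)''(w)\to2$. By concavity, $\ln(1+u^2\delta_j^2)\ge4\delta_j^2\ln(1+u^2/4)$ once $\delta_j^2\le1/4$. For large $\tau$ the product is therefore at most $(1+u^2/4)^{-1}$, which is integrable. Fourier inversion along the two lines $\operatorname{Re}w=\pm1$, with dominated convergence, gives \eref{local}.

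Taking $Q'=Q$, $\theta=\lambda^*$ and $y=0$ proves \eref{saddle}.

\subsection{The crossover}

Using \eref{chisq}, we write $Q=Q'-X$, where $X=\sum_{j=1}^n\xi_j^2/(2b_j)$ is independent of $Q'$. The generating function of $Q'$ satisfies $Z_1^{-2}=\det D_\tau/\prod_j(1-\lambda/b_j)$. By \eref{Theta} and the maximum principle, $\Theta_\tau/\prod_j(1-\lambda/b_j)$ converges uniformly near $b$ to a function without zeros. With \eref{KAW}, this shows that \eref{local} applies to $Q'$ on intervals that extend beyond $b$, with $g_1=b^{-\nu}g_b$. By \eref{zeros}, passing to polar coordinates in $(\xi_j/\sqrt{2b_j})$ gives the density of $X$ as
\begin{equation}
\frac{b^\nu X^{\nu-1}e^{-bX}}{\Gamma(\nu)}\,\varpi(X),\qquad e^{-\epsilon_\tau X}\le\varpi(X)\le(1+\epsilon_\tau/b)^\nu .
\end{equation}
We convolve the two densities, with $\theta=\lambda^*$ and $X=\Sigma u$. Then $(b-\lambda^*)X=z_+u$ and $y=u+z_-$, so that
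\begin{equation}
P(Q=q\tau)=g_b(\lambda^*)\,\Sigma^{\nu-1}e^{\tau h(q)}\int_0^\infty\frac{u^{\nu-1}e^{-z_+u}}{\Gamma(\nu)}\,\varpi(\Sigma u)\Bigl[\frac{e^{-(u+z_-)^2/2}}{\sqrt{2\pi}}+o(1)\,e^{-|u+z_-|}\Bigr]du .
\end{equation}
The function $\Psi_\nu(z)$ is comparable to $(1+z)^{-\nu}$ for $z\ge0$, and to $(1+|z|)^{\nu-1}$ for $z\le0$. Hence, for $j=0,1$ and all real $z$,
\begin{equation}
\int_0^\infty u^{\nu-1+j}e^{-z_+u-|u+z_-|}\,du\le\text{const}\times(1+|z_-|)^j\,\Psi_\nu(z).
\end{equation}
The case $j=0$ shows that the second term in the square bracket is negligible. The case $j=1$ shows that replacing $\varpi$ by $1$ causes a relative error of order $\epsilon_\tau\Sigma(1+|z_-|)$. For $q$ in a compact set this is $O(\tau\epsilon_\tau)$, which vanishes by \eref{zeros}. This proves \eref{uniform}.

\begin{thebibliography}{99}

\bibitem{Evans} D. J. Evans, E. G. D. Cohen, and G. P. Morriss, Phys. Rev. Lett. \textbf{71}, 2401 (1993).
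\bibitem{GC} G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. \textbf{74}, 2694 (1995).
\bibitem{Kurchan} J. Kurchan, J. Phys. A \textbf{31}, 3719 (1998).
\bibitem{LS} J. L. Lebowitz and H. Spohn, J. Stat. Phys. \textbf{95}, 333 (1999).
\bibitem{Farago} J. Farago, J. Stat. Phys. \textbf{107}, 781 (2002).
\bibitem{vanZon} R. van Zon and E. G. D. Cohen, Phys. Rev. Lett. \textbf{91}, 110601 (2003).
\bibitem{Visco} P. Visco, J. Stat. Mech. (2006) P06006.
\bibitem{SS11} S. Sabhapandit, EPL \textbf{96}, 20005 (2011).
\bibitem{SS12} S. Sabhapandit, Phys. Rev. E \textbf{85}, 021108 (2012), arXiv:1202.4257.
\bibitem{Gomez} J. R. Gomez-Solano, L. Bellon, A. Petrosyan, and S. Ciliberto, EPL \textbf{89}, 60003 (2010).
\bibitem{Saito} K. Saito and A. Dhar, Phys. Rev. E \textbf{83}, 041121 (2011).
\bibitem{Kundu} A. Kundu, S. Sabhapandit, and A. Dhar, J. Stat. Mech. (2011) P03007.
\bibitem{JPS} V. Jak\v{s}i\'c, C.-A. Pillet, and A. Shirikyan, J. Stat. Phys. \textbf{166}, 926 (2017), arXiv:1606.01498.
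\bibitem{DHP} M. Damak, M. Hammami, and C.-A. Pillet, J. Stat. Phys. \textbf{180}, 263 (2020), arXiv:1905.03536.
\bibitem{Buisson} J. du Buisson and H. Touchette, Phys. Rev. E \textbf{107}, 054111 (2023), arXiv:2212.12022.
\bibitem{Zamparo} M. Zamparo and M. Semeraro, J. Math. Phys. \textbf{64}, 023302 (2023).
\bibitem{RTM24} M. L. Rosinberg, G. Tarjus, and T. Munakata, arXiv:2407.01933.
\bibitem{RTM16} M. L. Rosinberg, G. Tarjus, and T. Munakata, EPL \textbf{113}, 10007 (2016), arXiv:1510.08617.
\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998).
\bibitem{Bryc} W. Bryc and A. Dembo, J. Theor. Probab. \textbf{10}, 307 (1997).
\bibitem{BGR} B. Bercu, F. Gamboa, and A. Rouault, Stoch. Proc. Appl. \textbf{71}, 75 (1997). For sharp asymptotics of Gaussian quadratic forms see B. Bercu, F. Gamboa, and M. Lavielle, ESAIM Probab. Stat. \textbf{4}, 1 (2000).
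\bibitem{Bleistein} N. Bleistein, Commun. Pure Appl. Math. \textbf{19}, 353 (1966).
\bibitem{Pal} A. Pal and S. Sabhapandit, Phys. Rev. E \textbf{87}, 022138 (2013).
\bibitem{GK} I. C. Gohberg and M. G. Krein, Uspekhi Mat. Nauk \textbf{13}, no.~2, 3 (1958).
\bibitem{Butterworth} S. Butterworth, Exp. Wireless Wireless Eng. \textbf{7}, 536 (1930).
\bibitem{Wall} H. S. Wall, Amer. Math. Monthly \textbf{52}, 308 (1945).
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, Cambridge, 1997), Chap.~6.
\bibitem{Kac} M. Kac, Duke Math. J. \textbf{21}, 501 (1954).
\bibitem{Akhiezer} N. I. Akhiezer, Ukr. Mat. Zh. \textbf{16}, 445 (1964).
\bibitem{Widom} H. Widom, Adv. Math. \textbf{21}, 1 (1976).

\end{thebibliography}

\end{document}
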